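\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}

\def \bx {{\bf x}}
\def \bX {{\bf X}}
\def \bp {{\bf p}}
\def \bv {{\bf v}}
\def \bu {{\bf u}}
\def \br {{\bf r}}
\def \bK {{\bf K}}
\def \gog {\mathfrak{g}}
\def \cE {{\cal E}}
\def \cH {{\cal H}}

\begin{document}

\title{SECOND POST-MINKOWSKIAN HAMILTONIAN OF $N$ GRAVITATING BODIES IN CLOSED FORM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservative Hamiltonian of $N$ massive, nonspinning bodies is obtained
through second order in the gravitational constant, for arbitrary velocities,
mass ratios and ratios of distances. It is an explicit function of positions
and momenta, built from square roots and logarithms, with no integral left to
evaluate. The cubic vertex of the field is rearranged so that it requires only
wave equations with elementary solutions, and the nonlocality in time is
removed by a change of variables. The center-of-mass generator is found in the
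same form and the Poincar\'e algebra is proved. The slow-motion limit and the
scattering of two bodies serve as checks.
\end{abstract}

\bodymatter\bigskip
The post-Newtonian (PN) expansion of general relativity treats both the field
and the velocities as small, whereas the post-Minkowskian (PM) expansion is a
series in the gravitational constant $G$ alone. For $N$ bodies the PN
Hamiltonian is now known in closed form through 2PN order.\cite{S87,HSB}
The PM Hamiltonian has, to our knowledge, been available in closed form only
at order $G$, where it was found by Ledvinka, Sch\"afer and
Bi\v{c}\'ak.\cite{LSB} At order $G^2$ the two-body Hamiltonian is known in any
frame,\cite{CRS,LLL} but three-body forces also appear. Loebbert
{\it et al.}\cite{LPSW} expressed them as an integral over three worldlines and
expanded it to order $G^2v^4$. Jones and Solon\cite{JS} found the three-body
potential in momentum space and left its exact Fourier transform open. Solon
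and Wolz\cite{SW} obtained two orders of that transform for hierarchical
triples. Here we give the whole $G^2$ Hamiltonian in position space,
Eq.~(\ref{H2PM}), with no expansion other than that in $G$. The main point is
that the general three-body integral is never needed. The derivatives of it
that occur in general relativity can all be obtained from a Green function of
DeWitt and DeWitt,\cite{DD} and they are elementary.

We set $c=1$ and use the signature $(-+++)$. Body $a$ has mass $m_a>0$ and
canonical variables $z_a=(\bx_a,\bp_a)$. We write
$E_a=(m_a^2+\bp_a^2)^{1/2}$, $\bv_a=\bp_a/E_a$,
$u_a^\mu=(u_a^0,\bu_a)=(E_a,\bp_a)/m_a$, $\br_{ab}=\bx_a-\bx_b$,
$\nabla_a=\partial/\partial\bx_a$, and
\begin{align}
\label{defs}
&\gamma_{ab}=-u_a\cdot u_b~,\qquad w_{ab}=2\gamma_{ab}^2-1~,
\\ \nonumber
&\rho_{ab}=\sqrt{r_{ab}^2+(\bu_b\cdot\br_{ab})^2}~,\qquad
V_{ab}=-\frac{Gm_am_bw_{ab}}{u_a^0\,\rho_{ab}}~,\qquad
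U_a=\sum_{b\ne a}V_{ab}~.
\end{align}
Neither $\rho_{ab}$ nor $V_{ab}$ is symmetric. The Poisson bracket in the
variables of body $a$ alone is denoted by $\{~,~\}_a$.

Our starting point is the harmonic-gauge action\cite{BBBFM} for
$\gog^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}-h^{\mu\nu}$, whose inverse
is $\gog_{\mu\nu}$:
\begin{align}
\label{action}
S=&\sum_a\int dt\,(\bp_a\cdot\dot\bx_a-\cH_a)
+\frac{1}{32\pi G}\int d^4x\,\Big[
\gog_{\mu\nu}\big(\partial_\rho\gog^{\mu\sigma}\partial_\sigma\gog^{\nu\rho}
-\partial_\rho\gog^{\mu\rho}\partial_\sigma\gog^{\nu\sigma}\big)
\\ \nonumber
&-\tfrac12\big(\gog_{\mu\rho}\gog_{\nu\sigma}
-\tfrac12\gog_{\mu\nu}\gog_{\rho\sigma}\big)\,
\gog^{\kappa\lambda}\partial_\kappa\gog^{\mu\nu}\partial_\lambda\gog^{\rho\sigma}\Big]~.
\end{align}
The function $\cH_a$ is fixed by the mass-shell condition for
$p_\mu=(-\cH_a,\bp_a)$. With $h=\eta_{\mu\nu}h^{\mu\nu}$, and to second order,
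this condition is
\begin{equation}
\label{shell}
\eta^{\mu\nu}p_\mu p_\nu+m_a^2=h^{\mu\nu}p_\mu p_\nu
+m_a^2\left(\tfrac12h+\tfrac14h^{\mu\nu}h_{\mu\nu}-\tfrac18h^2\right).
\end{equation}
As usual, the conservative dynamics is defined by the time-symmetric inverse
$\Box^{-1}X(x)=-(4\pi)^{-1}\int d^4x'\,\delta\big((x-x')^2\big)X(x')$, and
self-fields are regularized dimensionally. Only power divergences occur at this
order, so we can work in three space dimensions and omit the field of a body at
its own position. All statements are meant order by order in $G$.

The action is stationary in the field. It is therefore enough, through $G^2$,
to insert the solution of the linear equation
$\Box h^{\mu\nu}=-16\pi G\sum_a(m_a/u_a^0)\,u_a^\mu u_a^\nu\,\delta^{(3)}(\bx-\bx_a)$.
This gives $S=S_0+S_1+S_2$, where $S_0$ is the free action,
\begin{equation}
\label{S1}
S_1=\frac12\sum_{a,b\ne a}\int dt\,dt'\,I_{ab}~,\qquad
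I_{ab}=\frac{Gm_am_bw_{ab}}{u_a^0u_b^0}\,\delta\big((x_a-x_b)^2\big)~,
\end{equation}
with body $a$ taken at time $t$ and body $b$ at time $t'$, and $S_2$ collects
the cubic terms of the field action and the quadratic terms of $-\cH_a$.

Both $S_1$ and $S_2$ are nonlocal in time. Local Hamiltonians are known to
exist perturbatively for such actions,\cite{Bl} and we construct one by
redefining the variables.\cite{DS} The quantity
$\cE_a=(\dot\bx_a-\bv_a,\,\dot\bp_a)$ differs from the left-hand side of the
equations of motion by $O(G)$. Terms $O(G\cE^2)$ and $O(G^2\cE)$ can thus be
removed by a change of variables at the cost of terms $O(G^3)$, and we drop
them. Let $\bar z_a(t'|s)$ be the free motion that agrees with $z_a$ at time
$s$. For any function $f$, differentiation with respect to $s$ shows that
\begin{equation}
\label{tangent}
f\big(z_a(t')\big)=f\big(\bar z_a(t'|t)\big)
+\int_t^{t'}\!ds~\cE_a(s)\cdot
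\frac{\partial f\big(\bar z_a(t'|s)\big)}{\partial z_a(s)}~.
\end{equation}
In $S_2$ we may hence replace all worldlines by their tangents at a common
time, which leaves an ordinary Lagrangian $\ell(z)$. Any $\ell'(z)$ with the
same time integral along collision-free straight lines will do equally well.
Indeed, $\ell-\ell'=dg/dt+O(G^2\cE)$, where $g$ is the integral of $\ell-\ell'$
over the past half of the free motion, and $g$ vanishes as $t\to\pm\infty$.
So we need only evaluate $S_2$ on straight lines and write it as a single time
integral. The term $S_1$ requires more care and is treated afterwards.

For straight lines $h^{\mu\nu}=\sum_a\psi_au_a^\mu u_a^\nu$ with
$\psi_a=4Gm_a/\rho_a$. Here $\rho_a(x)$ is the distance of the event $x$ from
line $a$ in the rest frame of that line, so that $\rho_b(x_a)=\rho_{ab}$.
With $D_a=u_a^\mu\partial_\mu$ and proper time $\tau_a$ we have
\begin{equation}
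\label{green}
D_a\psi_a=0~,\qquad
\int d^4x\,\psi_aX=-16\pi Gm_a\int d\tau_a\,(\Box^{-1}X)(x_a)~.
\end{equation}
For $\cH_a=E_a+\delta$, Eq.~(\ref{shell}) becomes
\[
-2E_a\delta-\delta^2=\sum_{b\ne a}\psi_b
\left[(m_a\gamma_{ab}+u_b^0\delta)^2-\tfrac12m_a^2\right]
+\tfrac18m_a^2\sum_{b,c\ne a}w_{bc}\psi_b\psi_c~,
\]
and its solution is
\begin{equation}
\label{Ha}
\cH_a=E_a+U_a+\sum_{b,c\ne a}\frac{G^2m_am_bm_c}{u_a^0\,\rho_{ab}\rho_{ac}}
\left[-w_{bc}+4w_{ab}\gamma_{ac}\frac{u_c^0}{u_a^0}
-\frac{w_{ab}w_{ac}}{2(u_a^0)^2}\right].
\end{equation}
Since $\partial_\nu h^{\mu\nu}=0$, the cubic part of the field action is
\begin{align}
\label{cubic}
\frac{1}{16\pi G}\sum_{a,b,c}\int d^4x~\psi_a\Big[&
\tfrac18w_{bc}\,D_a\psi_b\,D_a\psi_c
+\tfrac12\gamma_{ab}\gamma_{ac}\,D_c\psi_b\,D_b\psi_c
\\ \nonumber
&+\left(\tfrac12\gamma_{ab}\gamma_{bc}\gamma_{ca}
-\tfrac18\gamma_{ab}^2-\tfrac18\gamma_{ac}^2\right)
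\partial_\mu\psi_b\,\partial^\mu\psi_c\Big]~.
\end{align}
The integrand scales as the inverse fifth power of distance, so partial
integrations produce no terms at infinity. In the second line we use
\[
2\int\psi_a\,\partial_\mu\psi_b\,\partial^\mu\psi_c
=\int(\psi_b\psi_c\Box\psi_a-\psi_a\psi_c\Box\psi_b-\psi_a\psi_b\Box\psi_c)~.
\]
After relabeling, the integrand of that line is
$(\frac18\gamma_{bc}^2-\frac14\gamma_{ab}\gamma_{bc}\gamma_{ca})\psi_b\psi_c\Box\psi_a$.
It adds $2\gamma_{bc}^2-4\gamma_{ab}\gamma_{bc}\gamma_{ca}$ to the square
bracket in (\ref{Ha}).

In the first line of (\ref{cubic}), every term with a repeated label vanishes
or is a total derivative, except $\frac18\psi_a(D_a\psi_b)^2$. In the rest
frame of $b$ one verifies directly that
\[
\Box^{-1}(D_a\rho_b^{-1})^2=\frac{\gamma_{ab}^2-1}{8\rho_b^2}
+\frac18D_a^2\ln\rho_b~.
\]
The last term integrates to zero along line $a$. By (\ref{green}), the other
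adds $\frac14(\gamma_{ab}^2-1)$ to the square bracket when $b=c$. Together the
two additions replace $-w_{bc}$ in (\ref{Ha}) by
\begin{equation}
\label{kappa}
\kappa_{abc}=1-4\gamma_{ab}\gamma_{bc}\gamma_{ca}\quad(b\ne c)~,\qquad
\kappa_{abb}=-\tfrac34\,(5\gamma_{ab}^2-1)~.
\end{equation}

There remains the first line of (\ref{cubic}) with three distinct labels.
In its first term we move $D_a$ from $\psi_b$ to $\psi_c$ and rename
$(a,b,c)\to(c,a,b)$. Both terms then contain the same product, and the
integrand becomes
\[
-\tfrac18\,\psi_a\left(w_{ab}D_c-4\gamma_{ab}\gamma_{ac}D_b\right)(\psi_cD_c\psi_b)~.
\]
By (\ref{green}), each ordered triple contributes to the Hamiltonian the term
\begin{equation}
\label{HY}
-\frac{2G^2m_am_bm_c}{u_a^0}
\left(w_{ab}D_c-4\gamma_{ab}\gamma_{ac}D_b\right)F_{bc}(x_a)~,\quad
F_{bc}=\Box^{-1}\!\left(\frac{1}{\rho_c}D_c\frac{1}{\rho_b}\right).
\end{equation}
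The three-body coefficients in (\ref{kappa}) and (\ref{HY}) agree with the
momentum-space amplitude, Eq.~(2.8) of Solon and Wolz.\cite{SW}

In the rest frame of $c$ the operator $D_c$ is a time derivative, and this
makes $F_{bc}$ elementary. We first find the retarded solution. Put body $c$ at
the origin, let $x=(t,\bx)$, and let $x'=(t',\bx')$ run along line $b$.
Set $T=t-t'$, $R=|\bx-\bx'|$, $r=|\bx|=\rho_c$ and $r'=|\bx'|$. From
$\rho_b^{-1}=\int d\tau_b\,\delta(T-R)/R$ we get
\[
F^{\rm ret}_{bc}=-\int d\tau_b~\partial_tA~,\qquad
A=\frac{1}{4\pi}\int d^3X~
\frac{\delta(T-|\bx-\bX|-|\bX-\bx'|)}{|\bx-\bX|\,|\bX-\bx'|\,|\bX|}~.
\]
The integrations may be interchanged because cutting off line $b$ at proper
time $-\tau_0$ changes either side only by $O(1/\tau_0)$.

The function $A$ is that of DeWitt and DeWitt,\cite{DD,PP} and Green functions
of this kind have long been used in radiation problems.\cite{CT}
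To evaluate it, take as coordinates the sum and the difference $q$ of the
distances of $\bX$ from $\bx$ and $\bx'$, and the azimuth $\varphi$. Then
$A=(8\pi R)^{-1}\int dq\,d\varphi/|\bX|$, taken over the spheroid with foci
$\bx,\bx'$ and major axis $T$. The measure $dq\,d\varphi/(4\pi R)$ is the
equilibrium distribution of a unit charge on this spheroid. Its potential is
constant inside, and outside it equals that of the uniformly charged focal
segment. Hence
\begin{align}
\nonumber
A&=\frac{\theta(T-R)}{2R}\ln\frac{\sigma+R}{\sigma-R}~,\qquad
\sigma=\max(T,\,r+r')~,
\\
\label{dA}
\partial_tA&=\frac{\delta(T-R)}{2R}\ln\frac{r+r'+R}{r+r'-R}
-\frac{\theta(T-r-r')}{T^2-R^2}~.
\end{align}
Both terms can be integrated along line $b$. Let the past light cone of $x$
meet the two lines at $x_b^-$ and $x_c^-$, put $y=x_c^--x_b^-$, and define
\begin{equation}
\label{alpha}
\alpha_b=u_b\cdot y~,\quad \alpha_c=-u_c\cdot y~,\quad
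\lambda_b=\sqrt{y^2+\alpha_b^2}~,\quad \lambda_c=\sqrt{y^2+\alpha_c^2}~.
\end{equation}
Thus $\lambda_b=\rho_b(x_c^-)$ and $\lambda_c=\rho_c(x_b^-)$. The delta
function in (\ref{dA}) selects $x'=x_b^-$, where $R=\rho_c+\alpha_c$ and
$r'=\lambda_c$. In the second term we use $s=-u_b\cdot(x-x')$ as the variable,
so that $T^2-R^2=s^2-\rho_b^2$. The step function confines $x'$ to the past of
$x_c^-$, that is, to $s>\rho_b+\alpha_b+\lambda_b$. Therefore
\begin{equation}
\label{Fret}
2\rho_bF^{\rm ret}_{bc}=
\ln\frac{\lambda_b+\alpha_b+2\rho_b}{\lambda_b+\alpha_b}
-\ln\frac{\lambda_c+\alpha_c+2\rho_c}{\lambda_c-\alpha_c}~.
\end{equation}
The two denominators can vanish when $y$ is null, but their ratio stays finite.
By (\ref{alpha}),
$(\lambda_c-\alpha_c)/(\lambda_b+\alpha_b)=(\lambda_b-\alpha_b)/(\lambda_c+\alpha_c)$,
and we may add numerators and denominators. At $x=x_a$ the right-hand side of
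(\ref{Fret}) then becomes
\begin{align}
\label{Lambda}
\Lambda_{abc}&=\ln\frac
{(\lambda_b+\alpha_b+2\rho_{ab})\,(\lambda_b+\lambda_c-\alpha_b-\alpha_c)}
{(\lambda_c+\alpha_c+2\rho_{ac})\,(\lambda_b+\lambda_c+\alpha_b+\alpha_c)}~,
\\ \nonumber
y^\mu&=(0,\br_{cb})+(\rho_{ab}+\bu_b\cdot\br_{ab})\,u_b^\mu
-(\rho_{ac}+\bu_c\cdot\br_{ac})\,u_c^\mu~.
\end{align}
The advanced solution follows by time reversal, which also changes the sign of
$D_c$. Writing $\bar\Lambda_{abc}$ for $\Lambda_{abc}$ with all momenta
reversed, we have $F_{bc}(x_a)=(\Lambda_{abc}-\bar\Lambda_{abc})/(4\rho_{ab})$.
Finally, $F_{bc}$ depends on $x$ only through $\bx-\bx_b(t)$ and
$\bx-\bx_c(t)$. Acting on it, $D_c=u_c^0(\bv_b-\bv_c)\cdot\nabla_b$ and
$D_b=-u_b^0(\bv_b-\bv_c)\cdot\nabla_c$. This completes the evaluation of $S_2$.

We turn to $S_1$, in which the curvature of the worldlines contributes at order
$G^2$. Apply (\ref{tangent}) to body $b$ in $I_{ab}$. The first term gives
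$\int dt'\,I_{ab}=-V_{ab}$. In the second we may replace $z_a(t)$ by
$\bar z_a(t|s)$, with an error $O(G\cE^2)$. Performing the $s$ integration
last, we obtain $\int ds~\cE_b\cdot\partial B_{ab}/\partial z_b$, where
\[
B_{ab}=\bigg(\iint_{t<s<t'}-\iint_{t'<s<t}\bigg)dt\,dt'\,I_{ab}=-B_{ba}
\]
is evaluated on the tangents at time $s$. Integrals over these regions are
familiar from the conservation laws of Wheeler and Feynman.\cite{WF}

Let the two tangents have impact parameter $d$, and let $\gamma_{ab}=\cosh\eta$.
On each of them write the proper time since closest approach as
$\tau=d\sinh\xi/\sinh\eta$. The distance to the other line is then $d\cosh\xi$.
Null separation means $\xi'=\xi\pm\eta$, and on either branch
$d\tau\,d\tau'\,\delta\big((x_a-x_b)^2\big)$ reduces to $d\xi/(2\sinh\eta)$.
If $\xi_a$ and $\xi_b$ label the events at time $s$, the two regions have
lengths $\eta\pm(\xi_a-\xi_b)$ in $\xi$. Hence
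$B_{ab}=Gm_am_bw_{ab}(\xi_a-\xi_b)/\sinh\eta$. Using
\[
\tanh\frac{\xi_a-\xi_b}{2}=\frac{\sinh\xi_a-\sinh\xi_b}{\cosh\xi_a+\cosh\xi_b}~,
\qquad
\tau_a-\tau_b=-\frac{\br_{ab}\cdot(\bu_a+\bu_b)}{1+\gamma_{ab}}~,
\]
we find
\begin{equation}
\label{B}
B_{ab}=-\frac{2Gm_am_bw_{ab}}{\sqrt{\gamma_{ab}^2-1}}~{\rm artanh}
\left[\sqrt{\frac{\gamma_{ab}-1}{\gamma_{ab}+1}}~
\frac{\br_{ab}\cdot(\bu_a+\bu_b)}{\rho_{ab}+\rho_{ba}}\right].
\end{equation}
This function is analytic for all $\br_{ab}\ne0$, including $\gamma_{ab}=1$ and
$d=0$. It is a Poincar\'e scalar of two events and two velocities. Sliding
event $a$ or $b$ along its line changes it at the rate $-V_{ab}$ or $V_{ba}$
per unit coordinate time. The free generators $H_0=\sum_aE_a$ and
$\bK_0=\sum_a\bx_aE_a$ act on such a scalar by sliding each event with weight
$1$ and $\bx_a$, respectively. Thus
\begin{equation}
\label{Bdot}
\{B_{ab},H_0\}=V_{ba}-V_{ab}~,\qquad
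\{B_{ab},\bK_0\}=\bx_bV_{ba}-\bx_aV_{ab}~.
\end{equation}

Now put $H_1=\frac12\sum_aU_a$, $C_a=\frac12\sum_{b\ne a}B_{ab}$ and
$\zeta_a=\{C_a,z_a\}$. With primes denoting functional derivatives,
$S_0'\zeta=\sum_a\int dt~\cE_a\cdot\partial C_a/\partial z_a$, so we have shown
that
\begin{equation}
\label{S1loc}
S_1=-\int dt\,H_1-S_0'\zeta+O(G\cE^2)~.
\end{equation}
The substitution $z_a\to z_a+\zeta_a$ cancels the term $S_0'\zeta$ and produces
$\frac12S_0''\zeta\zeta+S_1'\zeta$ at order $G^2$. These terms are needed only
for free motion. There, varying (\ref{S1}) and (\ref{S1loc}) gives
\[
S_1'\zeta=-\sum_a\int dt\,\{C_a,U_a\}_a~,\qquad
S_0''\zeta\zeta=-S_1'\zeta-\sum_a\int dt\,\{C_a,H_1\}_a~.
\]
The Hamiltonian therefore acquires the term $\frac12\sum_a\{C_a,U_a+H_1\}_a$.
Adding the contributions (\ref{Ha}), (\ref{kappa}) and (\ref{HY}) of $S_2$, we
arrive at the $N$-body Hamiltonian through order $G^2$:
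\begin{equation}
\label{H2PM}
H=\sum_aE_a+\frac12\sum_{a,b\ne a}V_{ab}+\sum_aW_a
+\frac18\sum_a\sum_{b,c\ne a}\{B_{ab},\,3V_{ac}+V_{ca}\}_a~,
\end{equation}
where
\begin{align}
\label{W}
W_a=&~\frac{G^2m_a}{u_a^0}\sum_{b,c\ne a}\frac{m_bm_c}{\rho_{ab}\rho_{ac}}
\left[\kappa_{abc}+4w_{ab}\gamma_{ac}\frac{u_c^0}{u_a^0}
-\frac{w_{ab}w_{ac}}{2(u_a^0)^2}\right]
\\ \nonumber
&-\frac{G^2m_a}{2u_a^0}\sum_{b\ne a}\sum_{c\ne a,b}m_bm_c\,
(\bv_b-\bv_c)\cdot\left(w_{ab}u_c^0\nabla_b+4\gamma_{ab}\gamma_{ac}u_b^0\nabla_c\right)
\frac{\Lambda_{abc}-\bar\Lambda_{abc}}{\rho_{ab}}~.
\end{align}
Sums over $b,c\ne a$ include $b=c$. The functions $V$, $\kappa$, $\Lambda$ and
$B$ are given by (\ref{defs}), (\ref{kappa}), (\ref{Lambda}) with
(\ref{alpha}), and (\ref{B}). The harmonic coordinates of the bodies are
$\bx_a-\partial C_a/\partial\bp_a+O(G^2)$.

Lee, Lee and Lee\cite{LLL} asked how the three-body terms enter the Poincar\'e
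algebra. The algebra holds through $G^2$ with ${\bf P}=\sum_a\bp_a$,
${\bf J}=\sum_a\bx_a\times\bp_a$ and the center-of-mass generator
\begin{equation}
\label{K}
\bK=\sum_a\bx_a\left(E_a+\tfrac12U_a+W_a\right)
+\frac18\sum_a\sum_{b,c\ne a}\{B_{ab},\,3\bx_aV_{ac}+\bx_cV_{ca}\}_a~.
\end{equation}
The brackets with ${\bf P}$ and ${\bf J}$ are evident, so we must prove
$\{K_i,H\}=P_i$ and $\{K_i,K_j\}=-\epsilon_{ijk}J_k$. Fix $a$ and put
$e_a=E_a+U_a+W_a$. This function differs from (\ref{Ha}) by a Poincar\'e scalar
of order $G^2$ divided by $u_a^0$. It therefore solves (\ref{shell}) with a
scalar added. Invariance of this mass shell under a common boost of body $a$
and the other lines reads
\[
\{e_a,\bK^*\}-\bx_a\{e_a,H^*\}=e_a\,\partial e_a/\partial\bp_a-\bp_a+O(G^3)~,
\]
where $H^*$ and $\bK^*$ are the free generators of the other bodies.
Substitution shows that $H^*+e_a$ and $\bK^*+\bx_ae_a$ obey the two required
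relations, provided the bracket of two interaction terms is taken to be
$\{~,~\}_a$. This modified bracket satisfies the Jacobi identity, because each
free generator is a sum of one-body terms and so acts as a derivation of
$\{~,~\}_a$. The relations thus survive the transformation generated by $C_a$,
which fixes ${\bf P}$ and ${\bf J}$ and sends a generator $Q_0+Q_1+Q_2$ to
\[
Q_0+\big(Q_1+\{C_a,Q_0\}\big)
+\big(Q_2+\big\{C_a,\,Q_1+\tfrac12\{C_a,Q_0\}\big\}_a\big)~.
\]
By (\ref{Bdot}), the first-order part consists of exactly those $O(G)$ terms of
$H$ or $\bK$ that involve body $a$. The second-order part is the $a$-th summand
of the $G^2$ terms. We now sum the relations over $a$, with a factor $\frac12$
at first order, where each pair occurs twice. Since $\sum_a\{~,~\}_a$ is the
full Poisson bracket, the claim follows.

Slow motion provides two checks of (\ref{H2PM}). At 1PN order the square
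bracket in (\ref{W}) equals $\frac12$, and
$B_{ab}=-\frac12Gm_am_b\,\br_{ab}\cdot(\bv_a+\bv_b)/r_{ab}$. One obtains the
Einstein--Infeld--Hoffmann Hamiltonian plus $\{g,H_{\rm Newton}\}$, with
$g=-\frac18G\sum_{a,b\ne a}m_am_b\,\br_{ab}\cdot(\bv_a-\bv_b)/r_{ab}$, so the
two are canonically equivalent. Next, to first order in the velocities,
(\ref{Fret}) gives $F_{bc}(x_a)=(\bv_b-\bv_c)\cdot\nabla_b\ln L$, where
$L=r_{ab}+r_{bc}+r_{ca}$. Up to a total time derivative, the sum of the terms
(\ref{HY}) over distinct $a,b,c$ is then
\[
\tfrac12G^2\sum m_am_bm_c
\left(8v_a^iv_c^j-16v_c^iv_a^j+3v_a^iv_b^j+4v_c^iv_c^j+v_a^iv_a^j\right)
\nabla_a^i\nabla_b^j\ln L~.
\]
These are the $L$-dependent $G^2$ terms of Sch\"afer's 2PN three-body
Hamiltonian.\cite{S87}

Scattering provides a check at all velocities. The scattering map is generated
by the Magnus series\cite{KKKL}
\[
\Omega=\int dt\,(H-H_0)+\frac12\iint_{t>t'}dt\,dt'\,\{H_1(t),H_1(t')\}+O(G^3)~,
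\]
evaluated on free motion, with the Coulomb logarithm cut off symmetrically in
time. Inside $\{~,~\}_a$ we may write $H_1=U_a+\dot C_a$. The terms of the
double integral that contain $\dot C_a$ integrate to
$-\int dt\,\{C_a,U_a+\frac12\dot C_a\}_a$. No boundary terms remain, because
$C_a(+\infty)=-C_a(-\infty)$. This cancels the last sum in (\ref{H2PM}) and
leaves
\[
\Omega=\sum_a\left[\int dt\left(\tfrac12U_a+W_a\right)
+\frac12\iint_{t>t'}dt\,dt'\,\{U_a(t),U_a(t')\}_a\right].
\]
For $N=2$ the function $e_a$ solves, through $G^2$,
\[
p^2+m_a^2=(p\cdot u_b)^2\left(4\phi+\tfrac{15}{2}\phi^2\right)
-m_a^2\left(2\phi+\tfrac32\phi^2\right),\qquad \phi=Gm_b/\rho_{ab}~.
\]
This is the mass shell in the boosted Schwarzschild metric in isotropic
coordinates. The $G^2$ part of $\Omega$ is thus the sum of two geodesic values,
$-\frac{3\pi}{4}G^2m_am_b^2(5\gamma^2-1)/(d\sqrt{\gamma^2-1})$, where
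$\gamma=\gamma_{12}$. In the center-of-mass frame, with total energy $E$ and
angular momentum $J=m_1m_2d\sqrt{\gamma^2-1}/E$, the deflection angle is
\begin{equation}
\label{angle}
\chi=\frac{\partial\Omega}{\partial J}
=\frac{2GE}{d}\,\frac{2\gamma^2-1}{\gamma^2-1}
+\frac{3\pi G^2E\,(m_1+m_2)}{4d^2}\,\frac{5\gamma^2-1}{\gamma^2-1}~.
\end{equation}
The first term reproduces the momentum transfer of Ledvinka, Sch\"afer and
Bi\v{c}\'ak,\cite{LSB} who use different canonical variables. The second is
Westpfahl's result.\cite{W85}

We end with the domain of (\ref{H2PM}). The derivation assumes nonzero masses,
unlike the first-order result,\cite{LSB} and it omits radiation reaction.
For distinct positions only $\Lambda$ and $\bar\Lambda$ could be singular.
The events $x_b^-$ and $x_c^-$ lie on one past light cone, so $y^2\ge0$.
If $y^2>0$, then $\lambda_b>|\alpha_b|$ and $\lambda_c>|\alpha_c|$. If $y$ is
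null and nonzero, $\alpha_b$ and $\alpha_c$ have opposite signs. In both cases
every factor in (\ref{Lambda}) is positive. Hence $H$ and $\bK$ are real
analytic except where $y=0$, that is, where the tangent lines of two bodies
collide at an event on the light cone of a third. This set has codimension
three. Such a collision, a time $\Delta t$ away, requires
$r_{bc}=|\bv_b-\bv_c|\,\Delta t$ with $\Delta t\le r_{ab}/(1-|\bv_b|)$.
It is therefore excluded whenever each body lies in the near zone of every
other pair, $|\bv_b-\bv_c|\,r_{ab}<(1-|\bv_b|)\,r_{bc}$.

\begin{thebibliography}{99}

\bibitem{S87} G.~Sch\"afer, {\it Phys. Lett. A} {\bf 123}, 336 (1987).

\bibitem{HSB} F.~M.~Heinze, G.~Sch\"afer and B.~Br\"ugmann,
A fully analytic expression for the $N$-body 2PN Hamiltonian, arXiv:2609.17510.

\bibitem{LSB} T.~Ledvinka, G.~Sch\"afer and J.~Bi\v{c}\'ak,
{\it Phys. Rev. Lett.} {\bf 100}, 251101 (2008); arXiv:1003.0561.

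\bibitem{CRS} C.~Cheung, I.~Z.~Rothstein and M.~P.~Solon,
{\it Phys. Rev. Lett.} {\bf 121}, 251101 (2018).

\bibitem{LLL} H.~Lee, K.~Lee and S.~Lee,
Poincar\'e generators at second post-Minkowskian order, arXiv:2307.05626.

\bibitem{LPSW} F.~Loebbert, J.~Plefka, C.~Shi and T.~Wang,
{\it Phys. Rev. D} {\bf 103}, 064010 (2021).

\bibitem{JS} C.~R.~T.~Jones and M.~Solon,
Scattering amplitudes and $N$-body post-Minkowskian Hamiltonians in general
relativity and beyond, arXiv:2208.02281.

\bibitem{SW} M.~P.~Solon and A.~M.~Wolz,
The hierarchical three-body problem at ${\cal O}(G^2)$, arXiv:2408.08850.

\bibitem{DD} C.~M.~DeWitt and B.~S.~DeWitt, {\it Physics} {\bf 1}, 3 (1964).

\bibitem{BBBFM} L.~Bernard, L.~Blanchet, A.~Boh\'e, G.~Faye and S.~Marsat,
{\it Phys. Rev. D} {\bf 93}, 084037 (2016).

\bibitem{Bl} F.~M.~Blanco,
Local Hamiltonian dynamics from non-local action principles and applications to
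binary systems in general relativity, arXiv:2406.00106.

\bibitem{DS} T.~Damour and G.~Sch\"afer, {\it J. Math. Phys.} {\bf 32}, 127 (1991).

\bibitem{PP} M.~J.~Pfenning and E.~Poisson,
{\it Phys. Rev. D} {\bf 65}, 084001 (2002), Appendix B.

\bibitem{CT} R.~J.~Crowley and K.~S.~Thorne, {\it Astrophys. J.} {\bf 215}, 624 (1977).

\bibitem{WF} J.~A.~Wheeler and R.~P.~Feynman, {\it Rev. Mod. Phys.} {\bf 21}, 425 (1949).

\bibitem{KKKL} J.-H.~Kim, J.-W.~Kim, S.~Kim and S.~Lee,
Classical eikonal from Magnus expansion, arXiv:2410.22988.

\bibitem{W85} K.~Westpfahl, {\it Fortschr. Phys.} {\bf 33}, 417 (1985).

\end{thebibliography}

\end{document}
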